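# Acoustic black hole in Schwarzschild spacetime: spectral gap, long-lived quasinormal modes and near-extremal Hawking radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of the acoustic black hole in Schwarzschild spacetime has been inferred from a few numerical quasinormal frequencies, whose damping decreases as the tuning parameter $\xi$ grows. In this paper we treat all angular numbers and overtones analytically. We prove that for every $\xi>4$ the smallest damping rate lies between two fixed positive multiples of the Hawking temperature. It is therefore not monotonic in $\xi$, and it vanishes both as $\xi\to\infty$ and as $\xi\to4$. Near $\xi=4$ we determine all modes whose damping is of the order of the temperature. They belong to a family missing from the earlier tables, and a parity rule decides on which side of the branch cut each member lies. The least damped quasinormal mode there is a quadrupole with $-\mathrm{Im}\,\omega\simeq\sqrt{\xi-4}/4M$. Finally, we derive the grey-body factors in the same limit.

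## I. Introduction

Sound cannot leave a region into which a fluid flows supersonically. Unruh used this fact to model a black hole horizon [1], and many analogue systems have been proposed since [2]. Experiments have reported both thermal phonon emission [3] and quasinormal ringing [4].

Ge et al. extended the construction to a relativistic condensate in curved spacetime [5]. For the Schwarzschild background, Guo, Liu, Kuang and Wang [6] computed low-lying quasinormal modes (QNMs) with the WKB and asymptotic iteration methods. Their damping rates stay positive and decrease with $\xi$, from which they concluded that the system is stable. Similar numerical studies cover charged [7], Hayward and bumblebee [8] backgrounds, and quasibound states were discussed in [9]. These studies do not bound the damping of the modes that were not computed.

More is known for gravitational black holes. The Schwarzschild modes of large angular number were located in [10], and Stucker recently excluded such modes at low frequency [11]. Near extremality one expects zero-damped modes, which have been found by asymptotic and numerical methods [12]. For Reissner–Nordström–de Sitter black holes, Joykutty proved their existence for conformally coupled fields [13]. Hintz then found all modes with $|\omega|=O(\kappa)$, where $\kappa$ is the surface gravity, and conjectured that the whole strip $-\mathrm{Im}\,\omega=O(\kappa)$ contains no others [14]. In asymptotically flat space there is a further difficulty: to leading order these modes lie on a branch cut. Poles behind such a cut have been studied numerically [15,16].

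The first quantity we study is the spectral gap, meaning the infimum of the damping rates of all QNMs. We bound it from both sides, uniformly for $4<\xi<\infty$.

The second is the slowly damped spectrum near $\xi=4$. For the present geometry we prove the whole-strip classification that [14] conjectures in the de Sitter setting, and we determine the Riemann sheet of every member. To our knowledge these results are new. The last quantity is the grey-body factor, which follows from the same analysis.

The paper is organized as follows. Section II recalls the background and the scalar equation. Section III states and proves the results on QNMs. Section IV treats the Hawking radiation, and Section V concludes. Two technical tools are derived in the appendices.

## II. Background and the covariant scalar equation

### A. Acoustic black hole in Schwarzschild spacetime

The acoustic metric of [5,6] is
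$$ds^2=-\mathcal F dt^2+\frac{dr^2}{\mathcal F}+r^2d\Omega^2,\qquad \mathcal F=\Big(1-\frac{2M}r\Big)\Big[1-\xi\frac{2M}{r}\Big(1-\frac{2M}r\Big)\Big].\tag{1}$$
For $\xi>4$ the acoustic horizons and the outer surface gravity are
$$r_\pm=\big(\xi\pm\sqrt{\xi^2-4\xi}\big)M,\qquad \kappa=2\pi T_H=\frac{\sqrt{1-4/\xi}}{2r_+}.\tag{2}$$
We use units $r_+=1$ and put $\alpha=r_-/r_+$ and $\epsilon=1-\alpha$. Then
$$\mathcal F=\Big(1-\frac1r\Big)\Big(1-\frac\alpha r\Big)\Big(1-\frac\beta r\Big),\qquad\beta=\frac\alpha{1+\alpha},\qquad\kappa=\frac{\epsilon}{2(2-\epsilon)}.\tag{3}$$
The limits $\xi\to\infty$ and $\xi\to4$ are the ends of the compact interval $0\le\alpha\le1$.

The function $P=\mathcal F/r^2$ is a polynomial in $1/r$ with only real zeros, so $\ln P$ is strictly concave in $1/r$. Hence $P$ has a single nondegenerate maximum in $r>1$, the acoustic sphere. Let $x=\int dr/\mathcal F$ be the tortoise coordinate. The Lyapunov exponent $\Lambda$ is defined by $\Lambda^2=-P_{xx}/2P$ at the maximum. It is continuous and positive on $0\le\alpha\le1$.

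### B. Covariant scalar equation

Write a massless scalar as $e^{-i\omega t}\Phi(r)Y_{lm}$, and set $\Psi=r\Phi$, $\Delta=r^2\mathcal F$, $\lambda=l(l+1)$ and $L=l+1$. With a prime denoting $d/dr$, the field equation takes the equivalent forms
$$(\Delta\Phi')'+\Big(\frac{\omega^2r^4}\Delta-\lambda\Big)\Phi=0,\tag{4}$$
$$\Psi_{xx}+(\omega^2-V)\Psi=0,\qquad V=\mathcal F\Big(\frac\lambda{r^2}+\frac{\mathcal F'}r\Big)>0.\tag{5}$$

We write $X\lesssim Y$ if $X\le CY$, and $X\asymp Y$ if $X/Y$ lies between two positive constants. Fix a small number $\delta$ and let $g=\kappa+|r-1|$. For $1<r\le1+\delta$, Eq. (3) gives $\mathcal F\asymp(r-1)g$ and $\mathcal F'\asymp g\asymp\kappa+\sqrt{\mathcal F}$. In the complex disc $|r-1|\le\delta\kappa$ it gives $\mathcal F=2\kappa(r-1)[1+O(\delta)]$. In both regions, uniformly in $\alpha$ and $l$,
$$|\partial_x^jV|\lesssim L^2|\mathcal F|\,g^j\qquad(j=0,1,2).\tag{6}$$
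For $l\ge1$ and $1<r\le1+\delta$ we also have $V\asymp L^2\mathcal F$ and $V_x\asymp gV$. At large $|r|$, $|\partial_x^jV|\lesssim L^2|r|^{-2-j}$.

Let $V_0=\max V\asymp L^2$. Since $V/\lambda\to P$ smoothly, $V$ is a single barrier for all large $l$. We place its top at $x=0$.

## III. Quasinormal modes

Put $w=-i\omega/\kappa$ and $\tau=(r-1)/\epsilon$. The solution that is ingoing at the acoustic horizon is the Frobenius solution
$$\Phi_{\rm in}(w;r)=\frac{\tau^{w/2}}{\Gamma(1+w)}\,[1+O(\tau)],\tag{7}$$
which is entire in $w$. The outgoing solution $\Phi_{\rm up}\sim e^{i\omega x}/r$ is the one that decays as $r\to\infty$ in $0<\arg(\omega r)<\pi$. It has a branch point at $\omega=0$.

A QNM is a zero of the Wronskian of these two solutions on the physical sheet $-\pi/2<\arg\omega<3\pi/2$. Positivity of $V$ excludes $\mathrm{Im}\,\omega>0$, and conservation of the flux $\mathrm{Im}\,\bar\Psi\Psi_x$ excludes real $\omega$. By the symmetry $\omega\to-\bar\omega$ we need only consider
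$$\omega=a-i\sigma,\qquad a>0,\quad\sigma>0 .$$
The spectral gap $\gamma(\xi)$ is the infimum of $\sigma$ over all QNMs of all $l$. We also define
$$h=h_l=\tfrac12+\sqrt{\tfrac14+2l(l+1)}.\tag{8}$$

We shall prove the following properties.

- **(R1) Uniform gap.** There are constants $c,C>0$, independent of $M$ and $\xi$, such that
$$c\,\kappa\le\gamma(\xi)\le\min(C\kappa,\Lambda/2)\qquad\text{for all }\xi>4.\tag{9}$$

- **(R2) Long-lived family.** Fix $l,n\ge0$ and let $\xi\to4$. The Wronskian, continued from $\mathrm{Re}\,\omega>0$, has exactly one zero with $w$ near $-(h_l+n)$. It satisfies
$$\mathrm{Im}\,\omega_{ln}=-[h_l+n+o(1)]\,\kappa,\qquad \mathrm{Re}\,\omega_{ln}\asymp(-1)^{l+\lfloor h_l\rfloor}\,\kappa^{2l+2h_l+2+\nu},\tag{10}$$
where $\nu=1$ if $h_l$ is an integer and $\nu=0$ otherwise. Thus $\omega_{ln}$ is a QNM if $l+\lfloor h_l\rfloor$ is even, and it lies just behind the cut if this number is odd.

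- **(R3) Completeness.** Fix $K>0$. For $\xi$ close enough to 4, every QNM with $\sigma\le K\kappa$ is one of the $\omega_{ln}$, whatever its angular number and real part. Consequently
$$\gamma(\xi)=[4+o(1)]\,\kappa=\frac{\sqrt{\xi-4}}{4M}\,[1+o(1)]\qquad(\xi\to4).\tag{11}$$

| $l$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $h_l$ | $1$ | $\frac{1+\sqrt{17}}2$ | $4$ | $\frac{1+\sqrt{97}}2$ | $\frac{1+\sqrt{161}}2$ | $\frac{1+\sqrt{241}}2$ |
| physical sheet | no | no | yes | yes | yes | no |

*Table I. The first towers of long-lived poles.*

The proof examines sequences of modes, with $\alpha$, $l$ and $\omega$ all varying, that obey
$$\sigma\le\min(K\kappa,\,3\Lambda/4).\tag{12}$$
We pass to subsequences freely, so every ratio below has a finite or infinite limit. Constants may depend on $K$ and on these limits. We write $E=\mathrm{Re}\,\omega^2$.

### A. Estimates for the boundary solutions

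*WKB regime.* Suppose $\sigma/a\to0$. Let $k=\sqrt{\omega^2-V}$ and $S=\pm\int k\,dx$, with the upper sign for the outgoing solution and the lower sign for the ingoing one. Along a path from $x$ to the corresponding boundary, define
$$\mathcal V(x)=\int_x\max\big(1,|e^{2i[S(y)-S(x)]}|\big)\Big(\frac{|V_{yy}|}{|k|^3}+\frac{|V_y|^2}{|k|^5}\Big)|dy|.\tag{13}$$
If $\mathcal V$ is small, Appendix A gives
$$\Psi\propto k^{-1/2}e^{iS}(1+\eta),\qquad|\eta|+|\eta_x/k|\lesssim\mathcal V.\tag{14}$$
If $|V_x/k^3|$ is also small, then $\Psi_x/\Psi$ is close to $\pm ik$, so the solution carries flux towards its boundary. On the real axis, where $V<E$,
$$|k|^2\ge E-V,\qquad|\mathrm{Im}\,k|\le a\sigma/\sqrt{E-V}.\tag{15}$$

Towards infinity, the path follows the real axis to a large $r_1$ with $L^2/r_1^2\le\delta a^2$, and then the line $r_1+is$, $s\ge0$. On this line $e^{iS}$ decays monotonically, and the unweighted integral in (13) is $O(L^2/a^3r_1^3)$.

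Towards the horizon, the path follows the real axis down to
$$r_s=1+\delta\kappa\min(1,\,a^2/L^2\kappa^2),$$
and then the spiral $r-1=(r_s-1)e^{-(1+i)s}$. A path that starts below $r_s$ spirals at once. On the spiral $|V|\lesssim\delta a^2$ and $dx=-(1+i)[1+O(\delta)]\,ds/2\kappa$. Hence $e^{iS}$ decays monotonically there, and the decaying solution is (7).

The weight in (13) accumulated within $r\le1+\delta$ stays bounded even as $\kappa\to0$. Indeed, the real piece on which $L^2\mathcal F\lesssim a^2$ has $x$-length $O(1/\kappa)$. For $a\ge L\kappa$ this follows from $\mathcal F\asymp(r-1)g$. For $a<L\kappa$ it follows from $L^2\mathcal F(r_s)\asymp a^2$ and $\mathcal F_x\gtrsim\kappa\mathcal F$. So the part with $V\le E/2$ contributes $O(K)$ to $\int|\mathrm{Im}\,k|\,dx$. For $l\ge1$, the part with $E/2<V<E$ contributes at most a constant times
$$\frac\sigma\kappa\int_{E/2}^E\frac{a\,dV}{V\sqrt{E-V}}\lesssim K .$$
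In particular, as long as $V\le E/2$ and $L^2\mathcal F\lesssim a^2$, Eq. (6) gives
$$\mathcal V+|V_x/k^3|\lesssim L^2g^2(r-1)/a^3.\tag{16}$$

*Low frequencies.* There are constants $r_0$ and $c_0$, independent of $\alpha$ and $l$, such that
$$\mathrm{Re}\,\frac{r\Phi_{\rm up}'}{\Phi_{\rm up}}\bigg|_{r_0}\le-\frac{2l+3}4\qquad\text{for }|\omega|\le c_0L,\quad-\frac\pi2\le\arg\omega\le0.\tag{17}$$
To see this, put $u=\ln r$ and $f=\sqrt{r\mathcal F}\,\Phi_{\rm up}$. Then $f_{uu}=Qf$ with
$$Q=(l+\tfrac12)^2[1+O(1/r)]-\omega^2r^2[1+O(1/r)].$$
Move from $\ln r_0$ with velocity $\dot u=e^{i\pi/4}$ until $\arg(\omega r)=\pi/2$, and afterwards with $\dot u=1$. On the first leg $|r|\le e^\pi r_0$, and on the second $-\omega^2r^2>0$. For large $r_0$ and small $c_0r_0$ we thus have $\mathrm{Re}(\dot uQ)\ge\frac12(l+\frac12)^2$ throughout. Therefore
$$\frac d{ds}\mathrm{Re}(\bar ff_u)=\mathrm{Re}\,\dot u\,|f_u|^2+\mathrm{Re}(\dot uQ)|f|^2\ge-\tfrac12(l+\tfrac12)\frac{d|f|^2}{ds}.$$
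The middle expression is positive and $f$ decays at the end of the path. Integration gives $f(r_0)\ne0$ and $\mathrm{Re}(f_u/f)\le-\frac12(l+\frac12)$ at $r_0$. Since $\mathcal F'>0$, this implies (17).

### B. Large angular number or frequency

We show that a sequence of QNMs obeying (12), with $L+a\to\infty$, must have $\sigma/\Lambda\to1/2$. We use the identity
$$(\mathrm{Re}\,\bar\Psi\Psi_x)_x=|\Psi_x|^2+(V-E)|\Psi|^2.\tag{18}$$
It shows that $|\Psi|$ cannot increase inwards at both ends of an interval on which $V>E$. There are four cases.

*(i) $\lim E/V_0>1$.* This includes bounded $l$. Here $\mathcal V\to0$ along both paths up to a common point. At that point $\Psi_x/\Psi$ would be close to both $ik$ and $-ik$, which is impossible.

*(ii) $0<\lim E/V_0<1$.* There are two simple turning points, where $V=E$. At either of them, $x_t$, set $b=|V_x(x_t)|^{-1/3}$ and $X=\pm(x-x_t)/b$, with $X>0$ inside the barrier. Since $b^2a\sigma\to0$, Eq. (5) tends to $\Psi_{XX}=X\Psi$.

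By (15) the weight is bounded, and $\mathcal V\lesssim|X|^{-3/2}$ for fixed $X<0$. Normalize $\Psi=1$ at a fixed large negative $X$. By (14) the limiting solution has nonzero flux, so it is not a multiple of $\mathrm{Ai}(X)$. Its modulus therefore increases at some $X>0$. This holds at both turning points and contradicts (18).

*(iii) $E/V_0\to0$.* By (17), $|\Psi|$ increases inwards at $r_0$. We show that it also increases into the barrier on the horizon side, which again contradicts (18).

Suppose first that $a/\kappa\to\infty$. At the inner turning point $g_t\asymp\kappa+a/L$, so $g_t/a\to0$. Since $b\asymp(g_ta^2)^{-1/3}$,
$$bg_t\asymp(g_t/a)^{2/3}\to0,\qquad b^2a\sigma\lesssim K(g_t/a)^{1/3}\to0 .$$
By (6) the Airy limit therefore still holds. The spiral contributes $O(\kappa/a)$ to $\mathcal V$. On the real piece $dx\asymp dV/gV$, and the contribution is at most a constant times
$$\int\Big[\frac{g}{(E-V)^{3/2}}+\frac{gV}{(E-V)^{5/2}}\Big]dV\lesssim\frac{g_tE}{(E-V)^{3/2}}\asymp|X|^{-3/2}.$$
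The argument of (ii) now applies.

If instead $a/\kappa$ is bounded, then $w$ converges. In the variable $z=\lambda(r-1)/2\kappa$, Eq. (4) tends to $(z\Phi_z)_z=(1+w^2/4z)\Phi$. After rescaling, (7) tends to the Bessel function $I_w(2\sqrt z)$, which grows exponentially for every $w$. At a fixed large $z$ we have $V\simeq4\kappa^2z>E$, and $|\Psi|$ is increasing.

*(iv) $E/V_0\to1$.* Near the top, $V=V_0[1-\Lambda^2x^2(1+O(x)+o(1))]$. Put $d^2=(|V_0-E|+L)/L^2$, and choose $B$ large and $y_0$ small. For $Bd\le|y|\le y_0$, Eqs. (12) and (15) give $|k|\gtrsim L|y|$ and $2|\mathrm{Im}\,k|\le7/(4|y|)$. For $x$ in the same range,
$$\mathcal V(x)\lesssim\int_{|x|}^{y_0}\Big(\frac y{|x|}\Big)^{7/4}\frac{dy}{Ly^3}+\frac1{L|x|^{7/4}}\lesssim\frac1{Lx^2}.\tag{19}$$

Suppose $Ld^2\to\infty$. In the variable $x/d\in[-B,B]$ the problem has the large parameter $Ld^2$, a bounded weight, and either no turning points or two simple ones. It is excluded as in (i) or (ii).

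If $Ld^2$ is bounded, put $X=(\Lambda\sqrt{V_0})^{1/2}x$. The limiting equation is
$$\Psi_{XX}+(X^2+\zeta)\Psi=0,\qquad\zeta=\lim\frac{\omega^2-V_0}{\Lambda\sqrt{V_0}},\qquad\mathrm{Im}\,\zeta=-\lim\frac{2\sigma}\Lambda\ge-\frac32 .$$
By (19) the limit of $\Psi$ equals the outgoing WKB wave at each end, up to a relative error $O(X^{-2})$. An incoming component would have relative size $|X|^{\mathrm{Im}\,\zeta}\gg X^{-2}$, so there is none. Along $X\in e^{i\pi/4}\mathbb R$ the limit is then an eigenfunction of the harmonic oscillator, which forces $\zeta=-i(2n+1)$. Hence $\zeta=-i$, that is, $\sigma/\Lambda\to1/2$.

Conversely, fix $\xi$ and take $\omega^2=V_0+\zeta\Lambda\sqrt{V_0}$ with $|\zeta+i|\le1/4$. Normalize each boundary solution at a fixed large $|X|$. The same estimates show that they converge to the outgoing solutions of the limiting equation. By Hurwitz's theorem there is a QNM with $\zeta\to-i$ as $l\to\infty$. These are the familiar barrier-top modes [10,17], and they give
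$$\gamma(\xi)\le\Lambda/2.\tag{20}$$

### C. Fixed angular number

Now let $l$ be fixed, $a$ bounded, $\sigma\le K\kappa$ and $\sigma\to0$. We show that a sequence of QNMs must have $\kappa\to0$ and $w\to-(h+n)$ for some $n\ge0$.

If $a$ has a positive limit, then (14) and (16) give negative flux near the horizon and positive flux at large $r$. The limiting equation has real frequency and conserves the flux, a contradiction.

Hence $\omega\to0$. By (17), no multiple of $\Phi_{\rm in}$ can converge to a static solution with $\Phi>0$ and $\Phi'\ge0$. If $\kappa\not\to0$, then $\Phi_{\rm in}$ converges to the regular static solution. That solution has both properties because $(\Delta\Phi')'=\lambda\Phi$. Hence $\kappa\to0$.

At extremality $\Delta\simeq(r-1)^2/2$, so the static exponents at $r=1$ are $h-1$ and $-h$. Let $S_l\sim(r-1)^{h-1}$ be the first of these solutions. It also satisfies $S_l>0$ and $S_l'\ge0$.

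Suppose $|w|\to\infty$. In the variable $z=(r-1)/a$, Eq. (4) tends to the real equation
$$(z^2\Phi_z)_z+(4/z^2-2\lambda)\Phi=0 .$$
At small $z$ the bound (16) is $O(z^3)$, so the limiting solution carries flux. The solution that behaves as $z^{-h}$ at infinity is real and carries none. The limit therefore contains $z^{h-1}$. By Appendix B a multiple of $\Phi_{\rm in}$ converges to $S_l$, which is excluded.

So $w$ is bounded. In the variable $\tau$, Eq. (4) tends to the case $v=w$ of
$$[\tau(\tau+1)\Phi_\tau]_\tau-\Big[\frac{w^2}{4\tau}-\frac{v^2}{4(\tau+1)}+2\lambda\Big]\Phi=0.\tag{21}$$
With $\varsigma=(w+v)/2$, the solution normalized as in (7), and its behavior at large $\tau$, are
$$\frac{\tau^{w/2}(1+\tau)^{v/2}}{\Gamma(1+w)}\,{}_2F_1(h+\varsigma,1-h+\varsigma;1+w;-\tau)\sim\frac{\Gamma(2h-1)\,\tau^{h-1}}{\Gamma(h+\frac{w+v}2)\,\Gamma(h+\frac{w-v}2)}.\tag{22}$$
Appendix B then gives, locally uniformly in $w$ and together with the $r$-derivative,
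$$\epsilon^{h-1}\Phi_{\rm in}(w;r)\to\frac{\Gamma(2h-1)}{\Gamma(h)\Gamma(h+w)}\,S_l(r).\tag{23}$$
For QNMs the coefficient must vanish, so $w\to-(h+n)$.

### D. Position relative to the branch cut

*The outgoing solution.* Put $\mu=1+\alpha+\beta$, $z=-2i\omega(r-\mu/2)$ and $\chi\propto\sqrt\Delta\,\Phi_{\rm up}$. Since $\Delta=(r-\mu/2)^2+O(1)$, for small $\omega$ and $|z|\ge1$ we have
$$\chi_{zz}=\Big[\frac14-\frac qz+\frac\lambda{z^2}+O\Big(\frac{\omega^2}{z^2}\Big)\Big]\chi,\qquad q=i\mu\omega.$$
The remainder is integrable on $z\ge1$, where $\chi$ is the decaying solution. Continuing along $|z|=1$, we obtain $\chi=W_{q,l+1/2}(z)+O(\omega^2)$ on that circle, together with the derivative. The Whittaker function is [18]
$$W_{q,l+1/2}(z)=\frac{z^qe^{-z/2}}{\Gamma(l+1-q)}\int_0^\infty e^{-s}s^{l-q}\Big(1+\frac sz\Big)^{l+q}ds.\tag{24}$$
At $q=0$ this is the free spherical wave. Appendix B therefore gives
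$$\omega^l\,\Phi_{\rm up}\to i^l(2l-1)!!\,D_l(r)\qquad(\omega,\epsilon\to0).\tag{25}$$
Here $D_l\sim r^{-l-1}$ is the decaying static solution at extremality, which has $D_l>0$ and $D_l'<0$.

On the cut, approached from $a>0$, we have $z=Ze^{-i\pi}$ with $Z>0$, and $q=\mu\sigma$. Drop the constant phase of $z^q$. The imaginary part of (24) then comes from $s>Z$, and as $Z\to\infty$
$$\mathrm{Re}\,W\sim Z^qe^{Z/2},\qquad\mathrm{Im}\,W\sim\sin\pi(l+q)\,\frac{\Gamma(l+1+q)}{\Gamma(l+1-q)}\,Z^{-q}e^{-Z/2}.$$
This is the usual Coulomb mechanism for the cut [19]. The equations for $W$ and $\chi$ are real here, so their fluxes are constant. Comparing them at $Z=1$ gives
$$\mathrm{Im}(\bar\chi\chi_Z)=(-1)^{l+1}\pi\mu\sigma+O(\sigma^2).$$
Let $m=m_1+im_2$ be the value of $\Delta\Phi_{\rm up}'/\Phi_{\rm up}$ at $r_0$. Since $dZ/dr=2\sigma$ and $|\chi(r_0)|\asymp\sigma^{-l}$, on the cut
$$m_2\asymp(-1)^{l+1}\sigma^{2l+2}.\tag{26}$$

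*The zeros.* By (23) and (25), near $w=-(h+n)$,
$$\mathcal E(w)\equiv\epsilon^{h-1}\big(\Delta\Phi_{\rm in}'-m\Phi_{\rm in}\big)_{r_0}\to\frac{B_l}{\Gamma(h+w)},\qquad B_l>0.\tag{27}$$
By Hurwitz's theorem $\mathcal E$ has exactly one zero $w_*\to-(h+n)$. Likewise, on the real axis $\mathrm{Re}\,\mathcal E$ has exactly one zero $w_1\to-(h+n)$. Since $\Phi_{\rm in}$ is real for real $w$,
$$-im_2\,\epsilon^{h-1}\Phi_{\rm in}(w_1;r_0)=\mathcal E(w_1)=(w_1-w_*)\,[(-1)^nn!\,B_l+o(1)].\tag{28}$$

The small quantity $\Phi_{\rm in}(w_1;r_0)$ follows from an exact consequence of (7),
$$\Delta\,[\Phi_{\rm in}(w)\Phi_{\rm in}'(-w)-\Phi_{\rm in}'(w)\Phi_{\rm in}(-w)]=-\frac{2\kappa}\pi\sin\pi w.$$
At $w=w_1$ and $r=r_0$ the left side equals $\Phi_{\rm in}(w_1)[\Delta\Phi_{\rm in}'(-w_1)-m_1\Phi_{\rm in}(-w_1)]$. By (23) the bracket is $\asymp\epsilon^{1-h}$. Inserting this and (26) into (28), and using $\epsilon\asymp\kappa$, we find
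$$\mathrm{Re}\,\omega=-\kappa\,\mathrm{Im}\,w_*\asymp(-1)^{l+n}\,\kappa^{2l+2h+2}\sin\pi|w_1|.\tag{29}$$
This proves (10) when $h$ is not an integer.

*Integer $h$.* This case includes $l=0$ and $l=2$, and it requires the first correction to $w_1$. Let $N=h+n$ and $p=\tau(\tau+1)$. At $w=-N$, Eq. (4) reads $[\mathcal L_0+\epsilon\mathcal L_1+O(\epsilon^2)]\Phi=0$, with
$$\mathcal L_0=\partial_\tau p\,\partial_\tau-\frac{N^2}{4p}-2\lambda,\qquad\mathcal L_1=\partial_\tau\tau p\,\partial_\tau-\frac{3\tau N^2}{4p}+\lambda.$$

We have $\Phi_{\rm in}(-N)=c_N\Phi_{\rm in}(N)$ for some number $c_N$. To find it, truncate the Frobenius series $\tau^{-N/2}(1+\dots)$ after $N$ terms and apply the operator. The result is $J\tau^{N/2-1}+O(\tau^{N/2})$. By the Frobenius recursion, $c_N$ is $J$ times a nonzero constant depending only on $N$.

At $\epsilon=0$, Eq. (22) gives $c_N=0$. So $\mathcal L_0$ has a solution $\varphi=\tau^{-N/2}(1+\dots)$ without logarithm. Multiplying the previous result by $\varphi$ and taking the residue at $\tau=0$ gives
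$$J=\epsilon\,\mathrm{Res}\,\varphi\mathcal L_1\varphi+O(\epsilon^2).$$
Integration by parts, using $\mathcal L_0\varphi=0$, turns this residue into
$$\mathrm{Res}\,\Big[(2\lambda-1)\big(\tau+\tfrac12\big)-\frac{N^2}{2(\tau+1)}\Big]\varphi^2 .$$
For $l\ge1$ the first term has no residue, because
$$\partial_\tau\big[(p\varphi_\tau)^2-(N^2/4+2\lambda p)\varphi^2\big]=-4\lambda\big(\tau+\tfrac12\big)\varphi^2 .$$
For $l=0$ we can take $\varphi^2=(1+1/\tau)^N$, and each term contributes $-N^2/2$. In all cases
$$\mathrm{Res}\,\varphi\mathcal L_1\varphi=-\theta N^2\,\mathrm{Res}\frac{\varphi^2}{\tau+1},\qquad\theta=\begin{cases}1,&l=0,\\ 1/2,&l\ge1.\end{cases}$$

To first order, $c_N$ is therefore the same as for Eq. (21) with $v=-N(1-2\theta\epsilon)$. The ratio of the coefficients (22) at $w=-N$ and $w=N$ gives
$$c_N=(-1)^nn!\,\Gamma(h+N)\,\theta N\epsilon+O(\epsilon^2).$$
Since $\mathrm{Re}\,\mathcal E(-N)=c_N[B_l/\Gamma(h+N)+o(1)]$, Eq. (27) yields
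$$w_1=-N[1+\theta\epsilon+o(\epsilon)].\tag{30}$$
Hence $\sin\pi|w_1|\asymp(-1)^N\kappa$, and (29) completes the proof of (R2).

### E. The spectral gap

Suppose the first claim of (R3) fails. Then there is a sequence of QNMs other than the $\omega_{ln}$, with $\kappa\to0$ and $\sigma\le K\kappa$. As $\sigma/\Lambda\to0$, Sec. III B shows that $l$ and $a$ are bounded. Section III C then gives $w\to-(h_l+n)$, which contradicts the uniqueness in (R2). Taking $K=9/2$ and using Table I, only $l=2$, $n=0$ remains. This gives (11).

Suppose the lower bound in (9) fails. Then there is a sequence of QNMs with $\sigma/\kappa\to0$. Sections III B and III C force $\sigma/\kappa\to h_l+n\ge1$, a contradiction.

The bound $\gamma\le C\kappa$ follows from (11) near $\alpha=1$. On the rest of the interval $\kappa\asymp\Lambda$, and it follows from (20). This proves (R1).

## IV. Grey-body factor and Hawking radiation

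Near extremality the phonons are emitted at frequencies of order $\kappa$, far below the top of the barrier. The barrier-top WKB formula used in [6] is not controlled there, but (23) and (25) are.

For real $\omega=\kappa y$, the solution $\Gamma(1+w)\Phi_{\rm in}$ has unit amplitude at the horizon. The grey-body factor is thus
$$|A_l|^2=\frac{4\omega^2}{\big|\Gamma(1+w)\,\Delta(\Phi_{\rm in}'\Phi_{\rm up}-\Phi_{\rm in}\Phi_{\rm up}')\big|^2}.$$
Let $\mathcal W_l=\Delta(S_l'D_l-S_lD_l')$, a positive constant. As $\xi\to4$ with $y$ bounded, $\epsilon\simeq4\kappa$ and
$$|A_l|^2=\Big[\frac{2\,\Gamma(h)}{(2l-1)!!\,\Gamma(2h-1)\,\mathcal W_l}\Big]^2\omega^{2l+2}(4\kappa)^{2h-2}\,\frac{\sinh\pi y}{\pi y}\,|\Gamma(h+iy)|^2\,[1+o(1)].\tag{31}$$
For $l=0$ we have $h=\mathcal W_0=1$, and (31) reduces to $4\omega^2r_+^2$. This agrees with the universal area law [20]. The gamma-function form is familiar from near-extremal gravitational black holes [21], but here the weight is (8) rather than $l+1$.

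The energy emitted per unit time in the $l$-th partial wave is
$$\frac{2l+1}{2\pi}\int|A_l|^2\,\frac{\omega\,d\omega}{e^{\omega/T_H}-1}.$$
Over any fixed bounded range of $\omega/T_H$ it scales as $(\xi-4)^{l+h_l+1}$. The exponent is $2$ for the monopole and $(5+\sqrt{17})/2$ for the dipole.

## V. Conclusion and discussion

We proved that the spectral gap of the acoustic black hole in Schwarzschild spacetime is comparable to its Hawking temperature for all $\xi>4$. At large $\xi$ the gap is of order $1/M\xi$. This fixes the rate of the approach to the real axis seen in [6], and shows that no other mode approaches at a faster rate.

Near $\xi=4$ the picture of [6] is incomplete. The fundamental modes tabulated there have damping rates $0.01905/M$ and $0.01744/M$ at $\xi=4$, whereas the true gap closes like $\sqrt{\xi-4}/4M$. If poles just behind the cut are counted too, the slowest member of the long-lived family is the monopole, with rate $\kappa$ rather than $4\kappa$.

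The results have three limitations. The constants $c$ and $C$ come from compactness arguments, and we have not evaluated them. The gap concerns poles, so it does not describe the power-law tail generated by the cut. Finally, as in [6], we studied a test scalar on the fixed metric (1). It would be interesting to find how strongly the long-lived poles are excited, and whether a similar parity rule holds for rotating acoustic black holes.

## Appendix A: Error bound for the WKB approximation

We follow Olver's method [22], keeping the exponential weight because our paths are not everywhere progressive. Orient $x$ towards the boundary. The function $\phi=k^{-1/2}e^{iS}$ satisfies $\phi_{xx}+k^2\phi=\Theta\phi$, where
$$\Theta=\frac{V_{xx}}{4k^2}+\frac{5V_x^2}{16k^4}.$$
Thus $\Psi=\phi(1+\eta)$ solves (5) if $(\phi^2\eta_x)_x=-\Theta\phi^2(1+\eta)$. Integration from the boundary gives
$$\frac{\eta_x}{k}=\int_xe^{2i[S(y)-S(x)]}\frac\Theta k(1+\eta)\,dy,\qquad\eta=\int_x\frac{1-e^{2i[S(y)-S(x)]}}{2i}\,\frac\Theta k(1+\eta)\,dy.$$
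On the complex part of our paths the weight in (13) equals one. On the real part $\mathrm{Im}\,k<0$, so the weight grows as $x$ moves away from the boundary. Hence $\mathcal V$ is largest at the starting point. If $\mathcal V\le1/2$ there, iteration converges and gives $|\eta|,|\eta_x/k|\le2\mathcal V$. The resulting solution decays at the end of the path, so it is the required boundary solution.

## Appendix B: Matching through a long intermediate region

Consider a $2\times2$ system $Y_s=[\mathsf A+\mathsf B(s)]Y$ on $0\le s\le T$, with $T\to\infty$. We assume the following.

- The constant matrix $\mathsf A$ has real eigenvalues $\nu_1>\nu_2$, and $e_1$ is an eigenvector for $\nu_1$.
- The remainder obeys $\|\mathsf B(s)\|\lesssim e^{-s}+e^{s-T}$.
- The data $Y(0)$ converge, and $\mathsf B(s)$ and $\mathsf B(T-s)$ converge locally uniformly.

Let the limiting solution at the left end be $e^{\nu_1s}[c_1e_1+o(1)]$ for large $s$, where $c_1$ may vanish. Then $e^{-\nu_1T}Y(T-s)$ converges to $c_1$ times that solution of the right limiting system which behaves as $e^{-\nu_1s}e_1$.

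To prove this, replace $Y$ by $e^{-\nu_1s}Y$. Since $\int\|\mathsf B\|\,ds$ is bounded, Gronwall's inequality bounds the forward propagator uniformly in $T$. By Duhamel's formula, the propagator from $s_0$ to $T-s_0$ equals the spectral projector onto $e_1$, up to errors $O(e^{-s_0})+O(e^{-(\nu_1-\nu_2)(T-2s_0)})$. Letting first $T\to\infty$ and then $s_0\to\infty$ proves the claim.

Near the horizon we take $Y=(\Phi,\Delta\Phi'/(r-1))$ and $s=\ln[(r-1)/\rho]$. Here $\rho=\epsilon$ for bounded $w$, and $\rho=a$ for $|w|\to\infty$. Near infinity we take $Y=(\Phi,\Delta\Phi'/r)$ and $s=-\ln(|\omega|r)$. Equation (4) then has the required form, with
$$\mathsf A=\begin{pmatrix}0&2\\\lambda&-1\end{pmatrix}\qquad\text{and}\qquad\mathsf A=-\begin{pmatrix}0&1\\\lambda&-1\end{pmatrix},$$
respectively. The eigenvalues are $h-1,\,-h$ in the first case and $l+1,\,-l$ in the second.
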